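\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\He}{\mathsf{H}}

\begin{document}

\title{Quantum Superintegrability without Exact Solvability in N Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjecture that all maximally superintegrable quantum systems in Euclidean space are exactly solvable is disproved in every dimension $n\ge2$. The Coulomb system with inverse square walls is shown to have all its $2n-1$ integrals polynomial in a single gauge. It is then deformed into a family of essentially self-adjoint, maximally superintegrable Hamiltonians. For one explicit member every energy level is transcendental, and for a generic member infinitely many levels are algebraically independent. A smooth potential with third order symmetries is shown to have wave functions that are polynomial in no gauge and no coordinates. In the plane a corrected form of the conjecture is proved for integrals of any order: if they act as symmetries, all sufficiently degenerate levels are algebraic.
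\end{abstract}

\section{Introduction}

The subject of this article is the eigenvalue problem
\begin{equation}
H\psi=E\psi,\qquad H=-\tfrac12\Delta+V(x_1,\ldots,x_n),
\end{equation}
where $V$ is real and analytic on a connected open subset $\Omega$ of the Euclidean space $E_n$, $n\ge2$. An integral is a linear differential operator with analytic coefficients that commutes with $H$. The system is ``maximally superintegrable'' if it has $2n-1$ algebraically independent integrals, among which are $H$ and $n-1$ others that commute pairwise. In our examples even the principal symbols will be algebraically independent.

A system is called ``exactly solvable'' if its spectrum can be calculated algebraically. The mere existence of an invariant flag of finite dimensional spaces says nothing, since the eigenfunctions always span one. In practice one asks that the bound states become polynomials, and the Hamiltonian an element of the enveloping algebra of an affine Lie algebra, after a gauge transformation and a change of variables \cite{Tu94,TTW,RW}. For Coulomb systems the energy and the coupling constant first exchange roles. Exact solvability in this sense has two consequences:
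\begin{enumerate}
\item[(A)] All bound state energies are algebraic over one finitely generated subfield of $\C$.
\item[(P)] For each energy $E$ there are functions $g,s_1,\ldots,s_n$ on some open set, possibly depending on $E$, such that every bound state of energy $E$ is $g$ times a polynomial in $s_1,\ldots,s_n$.
\end{enumerate}
Property (A) does not depend on this particular formalization. It holds whenever the levels are obtained from finitely many constants by solving algebraic equations.

Tempesta, Turbiner and Winternitz \cite{TTW} proved that the superintegrable systems in $E_2$ with second order integrals are exactly solvable, and conjectured the same in higher dimensions. Rodr\'{\i}guez and Winternitz \cite{RW} proved maximal superintegrability and exact solvability for
\begin{equation}
H=-\frac12\Delta-\frac{\gamma}{r}+\sum_{i=1}^{n-1}\frac{\beta_i}{x_i^2},\qquad r=|x|,\quad\gamma>0,
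\label{rw}
\end{equation}
and stated the conjecture for all maximally superintegrable systems. It is now known as the Montreal conjecture and has been verified for many families (see \cite{TTW09,PW10} and the review \cite{MPW}). A recent survey \cite{TLW}, which confines itself to potentials independent of $\hbar$, reports that all attempts to find a counterexample have failed.

The ingredients of our examples are known. The noncentral potential of Section 3 belongs to the class of Berest and Loutsenko \cite{BL}. Berest and Chalykh \cite{BC} proved that such potentials are superintegrable in the plane when an oscillator term is added; the intertwining method also appears in \cite{DKOV}. The potential of Section 4.4 is Mielnik's \cite{Mi}, and Marquette \cite{Ma2} used it to build planar superintegrable systems. It is also known that Darboux transformations with real poles can change the spectrum \cite{MNN,Ma1}. Marquette and Parr \cite{MP} remark that some one-dimensional building blocks of superintegrable systems have transcendental eigenvalues on bounded intervals. For the semiclassical spectrum of a disk, Cieliebak and Frauenfelder \cite{CF} obtained transcendence and, assuming Schanuel's conjecture, algebraic independence. We know of no earlier proof that (A) or (P) fails for a maximally superintegrable system, and of no general theorem in the positive direction for integrals of higher order.

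This article shows that the conjecture stated in \cite{RW} is false, and proves a replacement in the plane. In Section 2 we strengthen the result of \cite{RW} by making all the integrals of (\ref{rw}) polynomial at once (Theorem 1). In Section 3 we deform the Hamiltonian, keeping it maximally superintegrable. In Section 4 we prove that the deformation violates (A) (Theorem 2) and that a smooth confining potential violates (P) (Theorem 3), both for every $n\ge2$. In Section 5 we prove that in $E_2$ the highly degenerate levels are algebraic whenever the integrals act on them as symmetries (Theorem 4). Section 6 lists what remains open.

\section{Exact solvability of the Coulomb system with orthogonal walls}

We take (\ref{rw}) on $x_1,\ldots,x_{n-1}>0$, with $\beta_i=p_i(p_i-1)/2$, $p_i>1/2$, and put $\beta_n=p_n=0$. Let $L_{ik}=x_i\partial_k-x_k\partial_i$ and $\cE=\sum x_i\partial_i$. The integrals found in \cite{RW} are linear combinations of $H$, of constants, and of
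\begin{align*}
J_{ik}&=L_{ik}^2-2\beta_i\frac{x_k^2}{x_i^2}-2\beta_k\frac{x_i^2}{x_k^2},\\
X&=x_n\Big(\Delta-2\sum_i\frac{\beta_i}{x_i^2}\Big)-\Big(\cE+\frac{n-1}{2}\Big)\partial_n+\gamma\frac{x_n}{r}.
\end{align*}
The gauge factor used there depends on the angular quantum numbers, and $n-2$ of the integrals do not preserve polynomials. We use instead
\[
g=e^{-\kappa r}\prod_{i=1}^{n-1}x_i^{p_i},\qquad E=-\frac{\kappa^2}{2},\qquad c=\frac{n-1}{2}+\sum_ip_i,
\]
and the variables $r$, $z=x_n$ and $u_i=x_i^2$, $1\le i\le n-2$. Variables of this kind were used for the hydrogen atom by Turbiner and Escobar-Ruiz \cite{TE}. The chain rule gives $\cE=r\partial_r+z\partial_z+2\sum u_i\partial_{u_i}$ and
\[
\Delta+\sum_i\frac{2p_i}{x_i}\partial_i=\Box+\frac2r(\cE+c)\partial_r,\qquad
\Box=\partial_z^2-\partial_r^2+\sum_{i=1}^{n-2}\big(4u_i\partial_{u_i}^2+(4p_i+2)\partial_{u_i}\big).
\]
Since $\partial_n=\partial_z+(z/r)\partial_r$, we obtain
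\begin{align}
g^{-1}[r(H-E)+\gamma]g&=\kappa(\cE+c)-(\cE+c)\partial_r-\tfrac12r\Box,\label{Q}\\
g^{-1}[X+x_n(H-E)]g&=\kappa(r\partial_z+z\partial_r)-(\cE+c)\partial_z+\tfrac12z\Box,\label{X}\\
g^{-1}J_{ik}\,g&=L_{ik}^2+2\Big(p_k\frac{x_i}{x_k}-p_i\frac{x_k}{x_i}\Big)L_{ik}+\text{const}.\label{J}
\end{align}
Give $r,z$ weight 1 and $u_i$ weight 2, and let $\mathcal P_N$ be the space of polynomials of weight at most $N$. Clearly (\ref{Q}) and (\ref{X}) preserve $\mathcal P_N$. The operator (\ref{J}) commutes with $r$ and preserves each space of homogeneous polynomials in $x$ that are even in $x_1,\ldots,x_{n-1}$. Since $x_{n-1}^2=r^2-z^2-\sum u_i$, it also preserves $\mathcal P_N$, and so it has polynomial coefficients in the new variables.

The operator (\ref{Q}) is $\kappa(\cE+c)$ plus terms that lower the weight. Its eigenvalues are therefore $\gamma=\kappa(N+c)$, with one eigenfunction for each monomial of weight $N$. These are the levels and degeneracies of \cite{RW}. We have proved:

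\begin{theorem}
In one gauge, depending on the energy only, the operators (\ref{Q})--(\ref{J}) have polynomial coefficients and preserve the flag $\{\mathcal P_N\}$. They represent the Hamiltonian (\ref{rw}) and all its $2n-1$ integrals. The operators (\ref{Q}) and (\ref{X}) lie in the enveloping algebra of the affine Lie algebra in $n$ variables. In particular (A) and (P) hold.
\end{theorem}

\section{A maximally superintegrable deformation in $E_n$}

For real $t$ let
\begin{equation}
H_t=-\frac12\Delta-\frac{\gamma}{r}-\Delta\log q_t,\qquad
q_t=3x_2^4-6x_1^2x_2^2-x_1^4-8t\,x_1x_2^3,
\label{Ht}
\end{equation}
on $\Omega_t=\{x_2>0,\ q_t>0\}$. The last term of $H_t$ is a rational function of degree $-2$. As $t\to+\infty$ it tends to $1/x_1^2+3/x_2^2$, so for $n\ge3$ this is a deformation of a member of the family (\ref{rw}).

The polynomial
\begin{equation}
h^4+6h^2+8th-3
\label{quartic}
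\end{equation}
is convex and negative at $h=0$. It thus has exactly two real roots $a>0$ and $-b<0$. They are simple, and so analytic in $t$. If $x_1=\rho\cos\theta$ and $x_2=\rho\sin\theta$, then $\Omega_t$ is the wedge $\theta_-<\theta<\theta_+$, where $\cot\theta_-=a$ and $\cot\theta_+=-b$. Its angle is
\[
\ell=\arctan a+\arctan b .
\]
Expanding the trigonometric functions we find
\[
q_t=\rho^4w(\theta),\qquad w=f_1f_2'-f_1'f_2,\qquad f_1=\sin\theta,\quad f_2=\cos3\theta+t\sin3\theta .
\]
Hence $\Delta\log q_t=(\log w)''/\rho^2$. In other words, $H_t$ arises from the hydrogen Hamiltonian $H_C=-\frac12\Delta-\gamma/r$ on replacing $\Lambda_0=-\partial_\theta^2$ by
\[
\Lambda=-\partial_\theta^2-2(\log w)''.
\]

This replacement is a Darboux--Crum transformation \cite{Cr}. Put
\[
B_1=\partial_\theta-\cot\theta,\qquad v=B_1f_2=w/f_1,\qquad B_2=\partial_\theta-v'/v,\qquad B=B_2B_1 .
\]
With $\dagger$ denoting the formal adjoint, we have
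\begin{equation}
\Lambda_0=B_1^\dagger B_1+1,\qquad B_1B_1^\dagger+1=B_2^\dagger B_2+9,\qquad B_2B_2^\dagger+9=\Lambda,
\label{fact}
\end{equation}
and consequently
\begin{equation}
\Lambda B=B\Lambda_0,\qquad B^\dagger B=(\Lambda_0-1)(\Lambda_0-9).
\label{inter}
\end{equation}
Since $\partial_\theta=L_{12}$, the operator $B$ has rational coefficients in $x$.

The commuting integrals $Z_l^0=\sum_{i<k\le l+1}L_{ik}^2$ of $H_C$ also involve $\theta$ only through $\partial_\theta^2$. The same replacement turns them into
\[
Z_l=Z_l^0+2(x_1^2+\cdots+x_{l+1}^2)\,\Delta\log q_t,\qquad 1\le l\le n-1 .
\]
By (\ref{inter}), $H_tB=BH_C$ and $Z_lB=BZ_l^0$. The ring of analytic differential operators has no zero divisors, so $H_t,Z_1,\ldots,Z_{n-1}$ commute pairwise. Taking adjoints gives $B^\dagger H_t=H_CB^\dagger$. Therefore the operators
\begin{equation}
BL_{ik}B^\dagger,\qquad BA_iB^\dagger,\qquad\text{where}\quad
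A_i=\frac12\sum_k(\partial_kL_{ik}+L_{ik}\partial_k)+\gamma\frac{x_i}{r},
\label{dressed}
\end{equation}
are integrals of $H_t$, of orders five and six.

It remains to count the independent ones. The principal symbols of $H_t,Z_1,\ldots,Z_{n-1}$ are algebraically independent. Indeed, each $Z_l$ involves a variable $x_{l+1}$ absent from its predecessors, and $|p|^2$ is the only one of these symbols that changes under $(x,p)\to(\lambda x,p/\lambda)$. The symbol of $Z_1$ is $l_{12}^2$, and those of (\ref{dressed}) are $l_{12}^4l_{ik}$ and $l_{12}^4\alpha_i$, where
\[
l_{ik}=x_ip_k-x_kp_i,\qquad \alpha=|p|^2x-(x\cdot p)p,\qquad
\sum_il_{ki}\alpha_i=-p_k\sum_{i<j}l_{ij}^2 .
\]
Thus $\alpha$ and $p$ are algebraic over the field generated by all these symbols. They are subject only to $\alpha\cdot p=0$, so this field has transcendence degree $2n-1$. We can then add $n-1$ of the operators (\ref{dressed}) to the commuting set while keeping the symbols independent. We see that $H_t$ is maximally superintegrable for all $t$ and $n$.

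\section{Failure of exact solvability in $E_n$}

\subsection{The spectrum by separation of variables}

The zeros of $w$ at $\theta_\pm$ are simple, so the potential of $\Lambda$ is $2/(\theta-\theta_\pm)^2+O(1)$ there. Hence $\Lambda$ is essentially self-adjoint on $C_0^\infty(\theta_-,\theta_+)$, by Weyl's criterion \cite{RS}, and has discrete spectrum. By (\ref{fact}), $\Lambda\ge9$. An eigenfunction with eigenvalue 9 would be annihilated by $B_2^\dagger$ and so be a multiple of $1/v$, which is not square integrable. All eigenvalues therefore have the form $\mu^2$ with $\mu>3$.

For such $\mu$, (\ref{inter}) shows that $B$ maps the solutions of $-f''=\mu^2f$ bijectively onto those of $\Lambda G=\mu^2G$. The function $B_1f$ is analytic on the closed interval, while $B_2$ has a simple pole at each end. So $Bf$ is square integrable exactly when $B_1f$ vanishes at both ends, that is, when
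\begin{equation}
f'(\theta_-)=af(\theta_-),\qquad f'(\theta_+)=-bf(\theta_+).
\label{robin}
\end{equation}
The first condition makes $f$ a multiple of $\cos(\mu(\theta-\theta_-)-\arctan(a/\mu))$. The second then reads
\begin{equation}
\mu\ell-\arctan\frac a\mu-\arctan\frac b\mu=j\pi,\qquad j=0,1,2,\ldots
\label{quant}
\end{equation}
The left side has positive derivative and runs from $-\pi$ to $\infty$. So (\ref{quant}) has one positive root $\mu_j$, analytic in $t$, and the corresponding $f$ has $j$ zeros. Clearly $\mu_0=1$. The function $f_2$ satisfies (\ref{robin}) and has at most one zero, because $(f_2/f_1)'=w/f_1^2>0$. Hence $\mu_1=3$, and the eigenvalues of $\Lambda$ are the $\mu_j^2$ with $j\ge2$.

Let $H_t^0$ be $H_t$ without the Coulomb term. Its planar part separates into $\Lambda$ and the operators $-\partial_\rho^2-\rho^{-1}\partial_\rho+\mu_j^2\rho^{-2}$, all in the limit point case at both ends. The remaining coordinates contribute free motion. So $H_t^0$ is essentially self-adjoint on $C_0^\infty(\Omega_t)$. From $\Lambda\ge9$ we get $9\|\psi/r\|^2\le2\langle\psi,H_t^0\psi\rangle$, so the Coulomb term is infinitesimally $H_t^0$-bounded. By the Kato--Rellich theorem \cite{RS}, $H_t$ is essentially self-adjoint as well. There is thus no choice of boundary conditions.

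In the sector $\Lambda=\mu_j^2$ we multiply the wave function by $\rho^{1/2}$. This leaves a Coulomb problem in the $n-1$ variables $\rho,x_3,\ldots,x_n$, with the single wall $p(p-1)/(2\rho^2)$, $p=\mu_j+\frac12$. Its levels are given by the Balmer formula of \cite{RW}, or by the radial Coulomb equation if $n=2$. The bound state energies of $H_t$ are therefore
\begin{equation}
E_{N,j}=-\frac{\gamma^2}{2\big(N+\mu_j+\frac{n-1}{2}\big)^2},\qquad N\ge0,\quad j\ge2 .
\label{energy}
\end{equation}

\subsection{Transcendental levels for $t=0$}

For $t=0$ we have $a=b$ and $a^2=2\sqrt3-3$. The number $\zeta=e^{i\ell}=(1+ia)/(1-ia)$ satisfies $\zeta+\zeta^{-1}=\sqrt3-1$, so $\zeta$ and $\zeta^{-1}$ are algebraic integers. Equation (\ref{quant}) gives
\[
e^{i\ell\mu}=\pm\eta,\qquad \eta=\frac{\mu+ia}{\mu-ia}.
\]
Suppose that a root $\mu>3$ is algebraic. The Gelfond--Schneider theorem \cite{Ba} says that $e^{\lambda\mu}$ is transcendental if $\lambda\ne0$, $e^\lambda$ is algebraic and $\mu$ is an algebraic irrational. With $\lambda=i\ell$ it shows that $\mu$ is rational. Then $\eta$ and $\eta^{-1}$ are, up to sign, rational powers of $\zeta$, hence algebraic integers. So is
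\[
2-\eta-\eta^{-1}=\frac{4a^2}{\mu^2+a^2}\in\Q(\sqrt3),
\]
and its norm $-48/(\mu^4-6\mu^2-3)$ is a rational integer. For $\mu>3$ the denominator exceeds 24, so it must equal 48. This gives $(\mu^2-3)^2=60$, which is impossible for rational $\mu$. All the $\mu_j$, $j\ge2$, are thus transcendental.

\subsection{Algebraically independent levels for generic $t$}

We now regard $\ell$ and the $\mu_j$ as functions of $t$. Equation (\ref{quant}) implies
\begin{equation}
e^{2i\ell\mu_j}=R(\mu_j),\qquad R(\mu)=\frac{(\mu+ia)(\mu+ib)}{(\mu-ia)(\mu-ib)}.
\label{expo}
\end{equation}
We first show that the functions $\ell\mu_j$, $j=0,2,3,\ldots$, are linearly independent over $\Q$ modulo constants.

By (\ref{quartic}), $t=T(a)=T(-b)$, where $T(h)=(3-6h^2-h^4)/(8h)$. As $t\to+\infty$, both $a$ and $\epsilon=1/b$ tend to zero, and
\[
a(1+6\epsilon^2-3\epsilon^4)=\epsilon^3(3-6a^2-a^4).
\]
So $a$ is a convergent power series in $\epsilon$ with rational coefficients, and $a=O(\epsilon^3)$. Put $m_j=2j+1$ and $\Phi(\mu)=\arctan(a/\mu)-\arctan(\epsilon\mu)$. Then $\ell=\pi/2+\Phi(1)$, and (\ref{quant}) can be written in the two forms
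\begin{equation}
\ell\mu_j=\frac{\pi}{2}m_j+\Phi(\mu_j),\qquad
\mu_j=m_j+\frac2\pi\big(\Phi(\mu_j)-\mu_j\Phi(1)\big).
\label{iter}
\end{equation}
We have $\Phi=O(\epsilon)$, so the second form can be solved by iteration. The Taylor coefficients of $\mu_j$ and of $\Phi(\mu_j)$ in $\epsilon$ lie in $\Q[1/\pi]$. Since $\pi$ is transcendental, $1/\pi\mapsto0$ defines a homomorphism of this ring. It takes the series $\mu_j$ to $m_j$, and $\Phi(\mu_j)$ to $\Phi(m_j)$.

Suppose that a finite sum $\sum n_j\ell\mu_j$, with $n_j\in\mathbb Z$ and $j\ne1$, is constant. By (\ref{iter}), $\sum n_j\Phi(\mu_j)=0$. Applying the homomorphism gives $\sum n_j\Phi(m_j)=0$. As $R(m)=-e^{2i\Phi(m)}$, we obtain
\begin{equation}
\prod_jR(m_j)^{n_j}=\pm1
\label{prod}
\end{equation}
in the field $\C(a,b)$, which is a finite extension of $\C(a)$.

Now $T(\pm im)=\pm i\tau(m)$, where
\[
\tau(m)=\frac{m^4-6m^2-3}{8m},\qquad \tau'(m)=\frac{3(m^2-1)^2}{8m^2},\qquad \tau(1)=-1,\quad\tau(3)=1 .
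\]
So the numbers $\pm\tau(m_k)$, $k\ne1$, are all distinct. Fix $j\ge2$ and choose a place of $\C(a,b)$ at which $a=im_j$. There $t=i\tau(m_j)$, and $b$ is finite because (\ref{quartic}) is monic. A factor $m_k\pm ia$ or $m_k\pm ib$ of (\ref{prod}) can vanish only if $a$ or $-b$ equals $\pm im_k$. This forces $t=\pm i\tau(m_k)$, hence $k=j$ and the plus sign. But $im_j$ is a simple root of (\ref{quartic}), since $\tau'(m_j)\ne0$, so $-b\ne im_j$. The only vanishing factor is therefore $m_j+ia$, and (\ref{prod}) gives $n_j=0$. Finally $n_0=0$, because $\ell=\pi/2-\epsilon+\cdots$ is not constant. This proves the linear independence.

We now use Ax's theorem \cite{Ax}: if $k$ analytic functions $y_i$ of one variable are linearly independent over $\Q$ modulo constants, then $\C(y_1,\ldots,y_k,e^{y_1},\ldots,e^{y_k})$ has transcendence degree at least $k+1$ over $\C$. Apply it to the $k$ functions $2i\ell\mu_j$, $j=0,2,\ldots,k$. By (\ref{expo}), they and their exponentials are algebraic over the field generated by the $k+1$ functions
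\[
t,\ \ell,\ \mu_2,\ \ldots,\ \mu_k .
\]
These are consequently algebraically independent over $\C$, for every $k$.

There are countably many nonzero polynomials in $t,\mu_2,\mu_3,\ldots$ with coefficients in $\Q(\gamma)$. Each is a nonzero analytic function of $t$ and so has countably many zeros. Together with (\ref{energy}) and Section 3, this proves our main result.

\begin{theorem}
For every $n\ge2$, $\gamma>0$ and real $t$, the Hamiltonian (\ref{Ht}) is maximally superintegrable and essentially self-adjoint on $C_0^\infty(\Omega_t)$.
\begin{enumerate}
\item[(i)] If $t=0$ and $\gamma$ is algebraic, every bound state energy is transcendental.
\item[(ii)] For each $\gamma$ and all but countably many $t$, the energies $E_{0,2},E_{0,3},\ldots$ are algebraically independent over $\Q(\gamma,t)$. Property (A) then fails, and the system is not exactly solvable.
\end{enumerate}
\end{theorem}

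\subsection{Nonpolynomial wave functions for a smooth potential}

The commutation relations of Section 3 are identities between differential operators, as the definition requires. The integrals need not respect the walls. Our second example has no walls. Let
\begin{equation}
H_M=-\frac12\Delta+\frac{r^2}{2}-\omega'(x_1),\qquad
\omega=\frac{F'}{F},\qquad F(x)=1+\int_0^xe^{-s^2}\,ds .
\label{HM}
\end{equation}
The function $F$ lies between two positive constants, so $\omega$ is analytic and in the Schwartz class. Put $C=-\partial_1+x_1+\omega(x_1)$. From $\omega'=-2x\omega-\omega^2$ we get
\[
C^\dagger C=-\partial_1^2+x_1^2+1,\qquad CC^\dagger=-\partial_1^2+x_1^2-1-2\omega' .
\]
Thus $H_MC=C(H_O+1)$, where $H_O$ is the isotropic oscillator. The $n$ one-dimensional Hamiltonians whose sum is $H_M$ commute, and
\[
iCL_{1k}C^\dagger,\qquad 2\le k\le n,
\]
are further integrals. The $2n-1$ symbols $p_i^2$ and $p_1^2l_{1k}$ are algebraically independent. All these operators are formally self-adjoint and preserve the Schwartz space.

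The operators $CC^\dagger$ and $C^\dagger C$ have the same nonzero spectrum. Hence a complete set of eigenfunctions in the variable $x_1$ is
\[
\frac{e^{-x_1^2/2}}{F},\qquad
C\big(\He_{k-1}e^{-x_1^2/2}\big)=(\He_k+\omega\He_{k-1})e^{-x_1^2/2},\quad k\ge1,
\]
where the $\He_k$ are Hermite polynomials. The levels of $H_M$ are $N+n/2$. Its eigenspaces consist of Schwartz functions, so the integrals preserve them.

Let $N\ge3$. Omitting the factor $e^{-r^2/2}$, the level $N+n/2$ contains the $n+2$ functions
\begin{align*}
\Psi_0&=\He_N(x_2)/F(x_1),\\
\Psi_k&=(\He_k+\omega\He_{k-1})(x_1)\,\He_{N-k}(x_2),&&k=1,2,3,\\
\Psi_i^*&=(\He_1+\omega)(x_1)\,\He_{N-1}(x_i),&&3\le i\le n .
\end{align*}
By Liouville's theorem on the error function \cite{Ro}, the functions $x$, $e^{-x^2}$ and $F$ are algebraically independent over $\C$. We may therefore treat $x_1,\ldots,x_n,\omega,F$ as independent variables. At $x_1=0$,
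\[
\frac{\Psi_3}{\Psi_1}=-2\frac{\He_{N-3}(x_2)}{\He_{N-1}(x_2)},\qquad
\frac{\Psi_2}{\Psi_1}=-\frac{2}{\omega}\frac{\He_{N-2}(x_2)}{\He_{N-1}(x_2)} .
\]
These specializations are algebraically independent, hence so are the two ratios themselves. Each $\Psi_i^*/\Psi_1$ brings in a new variable $x_i$, and $\Psi_0/\Psi_1$ brings in $F$. So all $n+1$ ratios are algebraically independent.

On the other hand, any $n+2$ polynomials in $n$ variables satisfy a nontrivial homogeneous relation. Under (P) the same would hold for our eigenfunctions on an open set, and then everywhere by analyticity. This contradiction gives:

\begin{theorem}
For every $n\ge2$ the Hamiltonian (\ref{HM}) is analytic on all of $E_n$, has discrete spectrum, and is maximally superintegrable with integrals of order at most three that preserve every eigenspace. Property (P) fails at each level $N+n/2$ with $N\ge3$.
\end{theorem}

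By \cite{TTW}, order three is the lowest possible when $n=2$.

\section{Algebraic energy levels of superintegrable systems in $E_2$}

Let $n=2$, and let $X_1,X_2$ be formally self-adjoint integrals such that the monomials $H^kX_1^iX_2^j$ are linearly independent. Their orders are arbitrary, and no separation of variables is assumed. By a \emph{symmetric level} of real energy $E$ we mean a nonzero finite dimensional space $W$ of solutions of $H\psi=E\psi$, preserved by $X_1$ and $X_2$, with a scalar product for which both are Hermitian. For an eigenspace of $H$ this says that the integrals act as symmetries. We shall show that $E$ is algebraic once $\dim W$ is large.

\subsection{Invariant kernels}

The method is to study the equations satisfied by the projection onto $W$. It is similar in spirit to the bound of Etingof and Schedler \cite{ES} on the number of finite dimensional representations of a quantized algebra.

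Write $Y^T$ for the formal transpose of $Y$, and let $\cA$ be the algebra generated by $H,X_1,X_2$. For $x,y\in\Omega$ and $E\in\C$, let $\cS_E$ be the space of formal power series $k(\xi,\eta)$, centred at $(x,y)$, such that
\begin{equation}
H_\xi k=H_\eta k=Ek,\qquad (X_i)_\xi k=(X_i^T)_\eta k,\quad i=1,2 .
\label{kernel}
\end{equation}
It follows that $Y_\xi k=(Y^T)_\eta k$ for all $Y\in\cA$.

\begin{lemma}
For $(x,y)$ in a dense open subset of $\Omega\times\Omega$, the space $\cS_E$ is finite dimensional for all but finitely many $E$.
\end{lemma}

\begin{proof}
In complex coordinates $H=-2\partial\bar\partial+V$. Call an operator reduced if it contains no mixed derivatives. Repeated division writes any $Y$ uniquely as $\sum R_kH^k$, with the $R_k$ reduced and of order at most that of $Y$. For each $e\in\C$, the operator $R=R_Y(e)=\sum R_ke^k$ is then the unique reduced one for which
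\[
Y=R+D(H-e)
\]
with some operator $D$. Let $\cA_m$ consist of the $Y\in\cA$ for which all the $R_k$ have order at most $m$. It is a module over $\C[H]$, with $H$ acting on $R_Y(e)$ as multiplication by $e$. For $Y\in\cA_m$ and $m\ge1$ write
\[
R=f_+\partial^m+f_-\bar\partial^m+\cdots,
\]
where $f_\pm$ are polynomials in $e$ with analytic coefficients.

The condition $[H,Y]=0$ reads
\begin{equation}
[H,R]=-[H,D](H-e).
\label{red}
\end{equation}
For $m=0$ it makes $R$ constant, so $\cA_0=\C[H]$. For $m\ge1$ it has three consequences.

(a) The symbol of order $m+1$ of $[H,R]$ is divisible by that of $H$. Hence $f_+$ is holomorphic and $f_-$ is antiholomorphic.

(b) The operator $[H,D]$ has order less than $m$, and $Y^T=R^T-[H,D]^T+D^T(H-e)$. So $Y^T$ reduces to $(-1)^m(f_+\partial^m+f_-\bar\partial^m)$ plus terms of lower order.

(c) The algebra $\cA$ is closed under adjoints. Conjugating (b) for real $e$, we find that $Y^\dagger\in\cA_m$, with leading pair $(-1)^m(\bar f_-,\bar f_+)$.

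The pairs $(f_+,f_-)$ form a $\C[e]$-module isomorphic to $\cA_m/\cA_{m-1}$. If its rank were at most 6 for all $m$, then $\cA_m$ would have rank at most $6m+1$. This is impossible, because the monomials $X_1^iX_2^j$ are independent over $\C[H]$, and the number of those of order at most $m$ grows quadratically. Fix $m$ for which the rank is at least 7. Then the $f_+$ or the $f_-$ span a module of rank at least 4, and by (c) both do.

Over $\C(e)$, the evaluations of $f_+$ at points of $\Omega$ thus span a space of linear forms of dimension at least 4, and the same holds for $f_-$. Choosing such forms one at a time, we find points $u_1,\ldots,u_4$ and $Y_1,\ldots,Y_4\in\cA_m$ with
\[
\det\big(f_{i+}(u_1),\ f_{i-}(u_2),\ f_{i+}(u_3),\ f_{i-}(u_4)\big)_{1\le i\le4}\ne0\quad\text{in }\C[e].
\]
By (a), this determinant is holomorphic in $u_1,\bar u_2,u_3,\bar u_4$. It therefore cannot vanish identically on the maximal totally real submanifold $u_1=u_2=x$, $u_3=u_4=y$. For $(x,y)$ in a dense open set it is a nonzero polynomial in $e$.

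Let $E$ not be a root of this polynomial, and let $k\in\cS_E$. By (b), the four equations $(Y_i)_\xi k=(Y_i^T)_\eta k$ can be solved for
\[
\partial_\xi^mk,\qquad\bar\partial_\xi^mk,\qquad\partial_\eta^mk,\qquad\bar\partial_\eta^mk
\]
in terms of derivatives of order less than $m$. Every derivative of order greater than $4(m-1)$ contains one of these four. By induction, $k$ is determined by its Taylor coefficients of order at most $4(m-1)$.
\end{proof}

\subsection{Algebraicity of the degenerate levels}

Choose $x$ and $y$ as in the Lemma, with rational coordinates. Let $K$ be the countable field generated by the Taylor coefficients, at $x$ and $y$, of $V$ and of the Cartesian coefficients of $X_1$ and $X_2$. An automorphism $\sigma$ of $\C$ over $K$ acts on the coefficients of formal series and maps $\cS_E$ onto $\cS_{\sigma E}$. Such automorphisms permute transitively the numbers that are transcendental over $K$. By the Lemma, $\cS_E$ is then finite dimensional for every such number $E$.

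Suppose that $k\in\cS_E$ has finite rank, so that $k=\sum\psi_i(\xi)\varphi_i(\eta)$, a finite sum with both families linearly independent. The span of the $\psi_i$ depends only on $k$, and by (\ref{kernel}) it is invariant under $X_1$. Let $U_E$ be the sum of these spans over all $k\in\cS_E$ of finite rank. These $k$ form a finite dimensional vector space, so $U_E$ is finite dimensional.

We have $\sigma U_E=U_{\sigma E}$. Hence $d_0=\dim U_E$ is the same for all transcendental $E$. Moreover, the characteristic polynomial of $X_1$ on $U_E$ is fixed by all automorphisms over $K(E)$, so its coefficients lie in $K(E)$. Clearing denominators gives a nonzero $P\in K[e,\lambda]$, independent of $E$, with $P(E,X_1)U_E=0$.

Finally, let $W$ be a symmetric level whose energy $E$ is transcendental over $K$, and let $\{\psi_i\}$ be an orthonormal basis. The $\psi_i$ are analytic, by elliptic regularity. Since $X_i^T=\overline{X_i}$ and the matrices of $X_1,X_2$ are Hermitian, the kernel
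\[
k=\sum_i\psi_i(\xi)\overline{\psi_i(\eta)}
\]
satisfies (\ref{kernel}). Taylor expansion at $x$ therefore embeds $W$ in $U_E$. We have proved:

\begin{theorem}
For every superintegrable system in $E_2$, with $X_1$, $X_2$ and $K$ as above, there are an integer $d_0$ and a nonzero polynomial $P$ with the following property. If $W$ is a symmetric level of energy $E$, then either $E$ is algebraic over $K$, or
\[
\dim W\le d_0\qquad\text{and}\qquad P(H,X_1)W=0 .
\]
\end{theorem}

If $V$ and the coefficients of the integrals are algebraic functions defined over $\overline\Q$, then $K\subset\overline\Q$, and the levels with $\dim W>d_0$ are algebraic numbers. More generally, suppose they are rational expressions in finitely many functions whose first derivatives are rational in the same functions, as happens for elementary, elliptic and Painlev\'e functions. Taking $x,y$ away from the zeros of the denominators, we find that $K$ lies in a finitely generated field. Property (A) then holds for all symmetric levels with $\dim W>d_0$.

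A nonzero differential operator cannot annihilate a complete set of eigenfunctions. Apply this to the operators $\chi(H)P(H,X_1)$, with $\chi$ any nonzero polynomial. It shows that infinitely many levels are algebraic over $K$ whenever the eigenspaces are symmetric and complete.

Neither restriction in Theorem 4 can be dropped. For $n=2$, the system of Theorem 2(i) has $K\subset\overline\Q$ and only transcendental levels. Its joint eigenvalues $(E_{N,j},\mu_j^2)$ lie on no algebraic curve, so the conclusion fails for eigenspaces that are not symmetric. As for the exceptional levels, take the hydrogen atom on the punctured plane, with $X_1=iL_{12}$ and $X_2=L_{12}A_1L_{12}$. For every $E<0$ the decaying rotationally invariant solution spans a symmetric level. It is square integrable, and it is a bound state for a suitable contact interaction at the origin.

\section{Conclusions}

Maximal superintegrability does not imply exact solvability in any dimension $n\ge2$. The spectrum can fail to be algebraic, even for an essentially self-adjoint deformation of the Coulomb system of \cite{RW}. The wave functions can fail to be polynomial, even for a smooth potential whose integrals are true symmetries. What survives in the plane is a statement about degeneracy: if the integrals act as symmetries, then all sufficiently degenerate levels are algebraic.

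Three questions are not decided here. When $\hbar$ is restored, both of our potentials depend on it, so they do not refute the version of the conjecture restricted to $\hbar$-independent potentials \cite{TLW}; Theorem 4 is a partial result in its favour. The original version \cite{TTW}, with second order integrals only, is not settled for general $n$. Finally, the Lemma of Section 5 uses $n=2$ in an essential way, and we do not know whether Theorem 4 has an analogue in higher dimensions.

\end{document}
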